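\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title{Generalized Statistics Rate Distortion Theory: Attainment of a
Tsallis-Bregman Lower Bound and the Hardest Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate distortion (RD) problem in the nonextensive statistics of Tsallis is
solved exactly, at every distortion, for a family of bounded sources with
quadratic Bregman divergences. A corrected Tsallis-Bregman lower bound is shown
to be attained by these sources through a nonextensive reverse water-filling
rule. For every $0<q<1$ and every dimension, the unique source of given
variance that is hardest to compress is determined. Explicit two-sided bounds
are deduced for other sources and other Bregman divergences. The theory is
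illustrated by closed-form examples.
\end{abstract}

\section{Introduction}

The generalized statistics of Tsallis [1] replaces the logarithm of the
Boltzmann-Gibbs-Shannon theory by $\ln_q x=(x^{1-q}-1)/(1-q)$. Throughout,
$0<q<1$ and
\[
\alpha=\frac1{1-q},\qquad N=2\alpha+2,\qquad
h(t)=\frac{t^{1-\alpha}}{\alpha-1},\qquad h(0)=\infty. \tag{1}
\]
For probability measures $\pi$ and $P$, let $r$ be the density of the part of
$\pi$ that is absolutely continuous with respect to $P$. The \textit{affinity}
and the generalized Kullback-Leibler divergence are
\[
A(\pi\|P)=\int r^q\,dP,\qquad I_q(\pi\|P)=\alpha\,[1-A(\pi\|P)]. \tag{2}
\]
On a finite alphabet, $I_q=-\sum\pi\ln_q(P/\pi)$. The affinity lies in $[0,1]$,
is jointly concave, and does not decrease when both arguments pass through the
same channel (\textit{data processing}) [2]. For a source $X\sim P$ in $\R^m$
and a reproduction $Y$ with posterior laws $\pi_y$, the generalized mutual
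information is $I_q(X;Y)=\alpha[1-A(X;Y)]$, where
\[
A(X;Y)=A(P_{XY}\|P\otimes P_Y)=\E\,A(\pi_Y\|P). \tag{3}
\]
The nonextensive RD function for a distortion measure $d$ is
\[
R_q(D)=\alpha\,[1-A_P(D)],\qquad
A_P(D)=\sup\{A(X;Y):\ \E\,d(X,Y)\le D\}. \tag{4}
\]

This function was studied by Venkatesan and Plastino [3]. Venkatesan [4]
introduced its version with Bregman divergences, the generalized Bregman RD
(GBRD) model, and proposed a \textit{Tsallis-Bregman lower bound}. The function
also belongs to the class of Ziv and Zakai [5], which yields converses for
short codes; see also [6]. The strongest results known to us for continuous
sources concern its R\'enyi form, $-\alpha\ln A_P(D)$. Leibowitz and Zamir [7]
gave a high-resolution approximation. Tridenski, Zamir and Ingber [8] gave
nonasymptotic bounds and established the small-distortion limit for a broad
class of sources. On finite alphabets, duality and optimality conditions for
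such information costs are given by Bloedel, Denti and Pomatto [9], and for a
related cost by Ui [10]. Sharp asymptotics for the neighboring transport
problem with fixed marginals and $q>1$ are given in [11].

This paper passes from bounds and limits to exact results.
\begin{enumerate}
\item For $m\le N$, $R_q(D)$ and an optimal test channel are found \emph{at
every distortion} for a Pearson type II source of arbitrary covariance
(Theorem 2).
\item For \emph{all} $m$ and $q$, the largest value of $R_q(D)$ among sources
of given variance is found, together with the unique source that achieves it
(Theorem 3).
\item Explicit upper and lower bounds are obtained for every Bregman divergence
comparable to the squared error (Corollary 1).
\end{enumerate}
To our knowledge, the first two results were not known for any $0<q<1$, even
for $m=1$. The exact results concern quadratic divergences. As in [4], $R_q$ is
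an informational quantity, and no coding theorem is claimed for it.

\section{Rationale for the exact solution}

\subsection{Background information}

In the extensive theory with squared error, the Gaussian source is solved by
reverse water-filling, and it has the largest RD function among sources of the
same covariance [12]. Bounded sources behave differently. Rose [13] showed that
a bounded scalar source has a finite optimal reproduction alphabet unless the
Shannon lower bound is attained, and attainment would require a Gaussian
component in the source. Banerjee \textit{et al.} [14] considered this
alternative for Bregman divergences, and [4] aims at its nonextensive form.

The bound of [4] is defined through a function $\gamma$ satisfying
$\int\gamma(x)[1+(1-q)\beta^*d(x,y)]^{-\alpha}dP(x)=1$ for every $y$. For a
bounded source, squared error and $\beta^*>0$, there is no such function, since
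the integral tends to zero as $|y|\to\infty$. The stationarity condition of [4]
also omits a multiplier depending on $y$, which arises because $P_Y$ varies
with the channel. The bound is therefore derived afresh below. In corrected
form it \emph{is} attained by bounded sources, and these have no finite optimal
alphabet when $m<N$.

Several ideas used here come from elsewhere. Lemma 1 is the classical formula
for the potential of an ellipsoid [15], in a dimension that need not be an
integer. The extremal laws of Theorem 3 are known as minimizers of Riesz
energies under quadratic confinement, including the change from a ball to a
sphere [16, 17]. Lemma 4 adapts the argument of that literature, which combines
a potential inequality with positive definiteness. A similar use of positive
definiteness occurs in entropic transport [18]. A Gaussian extremal inequality
for self-couplings under Shannon's information is the subject of [19].

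\subsection{Bregman divergences and Pearson sources}

\textbf{Definition 1 (Bregman divergence):} \textit{For a differentiable,
strictly convex function $\phi$ on an open convex set $\Omega\subseteq\R^m$
that carries the source,}
\[
d_\phi(x,y)=\phi(x)-\phi(y)-\nabla\phi(y)\cdot(x-y). \tag{5}
\]

\textbf{Definition 2 (Pearson source):} \textit{Let $n=\max\{m,N\}$ and let
$\B$ be the closed unit ball of $\R^m$. If $m<N$, let $U$ be the law}
\[
U(d\xi)\ \propto\ (1-|\xi|^2)^{\alpha-m/2}\,d\xi,\qquad \xi\in\B. \tag{6}
\]
\textit{If $m\ge N$, let $U$ be the uniform law on the unit sphere. For
$\sigma_1,\dots,\sigma_m>0$, the Pearson source $P^*$ is the law of}
\[
X^*=(\sqrt n\,\sigma_i\xi_i)_{i=1}^m,\qquad \xi\sim U. \tag{7}
\]

If $\rho$ is an independent Gamma$(n/2,1)$ variable, then $\sqrt\rho\,\xi$ is
Gaussian with covariance $I/2$, by the beta-gamma identity. Hence
$\E\xi_i\xi_j=\delta_{ij}/n$, and $X^*$ has covariance
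$\Sigma=\mathrm{diag}(\sigma_i^2)$. The condition $m\le N$ holds for all $q$
when $m\le4$, and for $q\ge(m-4)/(m-2)$ otherwise. Any quadratic $\phi$,
together with any nonsingular affine image of $U$, reduces to the squared error
and (7) by a change of coordinates.

\section{The GBRD model}

\subsection{Constraint terms}

The distortion constraint in (4) is an ordinary expectation. By joint concavity
of the affinity, $A_P$ is concave and nondecreasing. Hence, for $D>0$,
\[
A_P(D)=q\inf_{\beta>0}\{\beta D+\Lambda_P(\beta)\},\qquad
\Lambda_P(\beta)=\sup_Y\Big\{\frac{A(X;Y)}q-\beta\,\E\,d_\phi(X,Y)\Big\}.
\tag{8}
\]

\subsection{The nonextensive variational principle}

Maximization over $r$ shows that, for $r,t\ge0$,
\[
r^q/q\le h(t)+tr,\qquad\text{with equality if and only if } r=t^{-\alpha}.
\tag{9}
\]
Let $P$ be concentrated on a Borel set $\mathcal X\subseteq\Omega$, and let
$\beta\ge0$. A $P$-integrable function $a$ on $\mathcal X$ is
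\textit{admissible} if for each $y\in\Omega$ there is a number $b(y)$ such that
\[
t_y(x):=a(x)+b(y)+\beta d_\phi(x,y)\ge0\ \text{ on }\mathcal X,
\qquad b(y)+\int h(t_y)\,dP\le0. \tag{10}
\]
For every law $\pi$ on $\mathcal X$ under which $a$ is integrable, (9) and (10)
give
\[
\frac{A(\pi\|P)}q\le\int h(t_y)\,dP+\int t_y\,d\pi
\le\int\big[a+\beta d_\phi(\cdot,y)\big]\,d\pi. \tag{11}
\]
The first inequality is an equality exactly when $\pi$ equals $t_y^{-\alpha}P$
plus a singular measure carried by $\{t_y=0\}$. The second is an equality when
the last inequality in (10) is.

\subsection{The partition function}

For $s\in[0,\infty)^m$, define a measure on $(0,\infty)$ by
\[
\omega_s(dv)=\alpha\,v^{-\alpha-1}\prod_{i=1}^m(1+s_i/v)^{-1/2}\,dv. \tag{12}
\]

\textbf{Lemma 1} \textit{Let all $s_i>0$, $c>0$ and $z\in\R^m$. With
$e(v)=c/v+\sum_i z_i^2/(v+s_i)$,}
\[
\int h\Big(c+\sum_i(\sqrt{s_i}\,\xi_i-z_i)^2\Big)dU(\xi)
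=C\int_0^\infty\big(1-e(v)\big)_+^{\,n/2-\alpha}\,v\,\omega_s(dv), \tag{13}
\]
\textit{where $C=\Gamma(n/2)/[\Gamma(\alpha+1)\Gamma(n/2-\alpha+1)]$. If
$m\le N$, both $C$ and the exponent equal $1$.}

\textbf{Proof} We use
\[
h(t)=\frac1{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-2}e^{-\tau t}\,d\tau.
\tag{14}
\]
Let $f(\rho)$ be the left side of (13) with $\xi$ replaced by $\sqrt\rho\,\xi$.
For $p>0$, let $\zeta$ be centered Gaussian with covariance $I/(2p)$. Then
\begin{align*}
\int_0^\infty e^{-p\rho}\rho^{n/2-1}f(\rho)\,d\rho
&\overset{(a)}=\Gamma(n/2)\,p^{-n/2}\,
 \E\,h\Big(c+\sum_i(\sqrt{s_i}\,\zeta_i-z_i)^2\Big)\\
&\overset{(b)}=\frac{\Gamma(n/2)}{\Gamma(\alpha+1)}\,p^{\alpha-1-n/2}
 \int_0^\infty e^{-p\,e(v)}\,v\,\omega_s(dv)\\
&\overset{(c)}=C\int_0^\infty e^{-p\rho}\int_0^\infty
 \big(\rho-e(v)\big)_+^{\,n/2-\alpha}\,v\,\omega_s(dv)\,d\rho .
\end{align*}
Here, $(a)$ is the Gaussian representation of $U$. Step $(b)$ follows from (14)
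with $\tau=p/v$ and from
$\E\exp[-(p/v)(\sqrt{s_i}\zeta_i-z_i)^2]=(1+s_i/v)^{-1/2}\exp[-pz_i^2/(v+s_i)]$.
Step $(c)$ is the Laplace transform of a power. The two functions of $\rho$ are
continuous and have the same Laplace transform, so they agree at $\rho=1$.
\hfill$\square$

For the rest of this section $m\le N$. For $u\in\R^m$ and $\ell\in\R$, put
\[
T(\xi)=\ell+\sum_i(s_i\xi_i^2-2u_i\xi_i),\qquad
G_u(v)=v+\sum_i\frac{u_i^2}{v+s_i},\qquad \ell_0=\inf_{v>0}G_u(v). \tag{15}
\]
The function $G_u$ is convex. Let $\mu=\sup\{v>0:G_u(v)\le\ell\}$, with $\mu=0$
if this set is empty.

\textbf{Lemma 2} \textit{If $\ell\ge\ell_0$, then $T\ge0$ on $\B$, and the
partition function is}
\[
Z(u,\ell):=\int h(T)\,dU=\int_\mu^\infty(G_u-\ell)\,d\omega_s. \tag{16}
\]
\textit{Moreover, whenever $\omega_s(\mu,\infty)<\infty$,}
\[
\int T^{-\alpha}dU=\omega_s(\mu,\infty),\qquad
\int\xi_i\,T^{-\alpha}dU=u_i\int_\mu^\infty\frac{\omega_s(dv)}{v+s_i}. \tag{17}
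\]

\textbf{Proof} On $\B$, completing squares gives
$T\ge T+v(|\xi|^2-1)\ge\ell-G_u(v)$ for all $v>0$. Thus $T\ge\ell-\ell_0$.

For $\ell>\ell_0$, $\mu$ is a positive simple root of $G_u=\ell$. Both sides of
(16) are therefore analytic in $\ell$, continuously differentiable in
$(u,\ell)$, and continuous in $s$. If all $s_i>0$ and $\ell>G_u(0)$, apply
Lemma 1 with $z_i=u_i/\sqrt{s_i}$ and $c=\ell-G_u(0)$. Then
$v(1-e(v))=G_u(v)-\ell$, which is positive exactly for $v>\mu$, and (16)
follows. Analyticity extends (16) to all $\ell>\ell_0$, and continuity extends
it to $s_i\ge0$. Differentiation in $\ell$ and $u_i$ gives (17), because the
integrand in (16) vanishes at $\mu$.

Finally, let $\ell\downarrow\ell_0$. Dominated convergence applies to
$\int\xi_iT^{-\alpha}dU$, and monotone convergence to all the other integrals.
\hfill$\square$

\subsection{The water-filling step}

Associate with $s$ a random variable $V\ge0$ and numbers $g_i\in(0,\infty]$ by
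\[
\Pr(V>v)=\min\{1,\omega_s(v,\infty)\}\quad(v>0),\qquad
g_i=\E\,\frac1{V+s_i}. \tag{18}
\]
Let $\lambda$ be the smallest point of the support of $V$, and let
$\epsilon=\Pr(V=0)$. The law of $V$ is the restriction of $\omega_s$ to
$(\lambda,\infty)$ plus $\epsilon\delta_0$, and $\lambda\epsilon=0$. Since
$\omega_s(v,\infty)$ is continuous in $s$ and strictly decreasing in $v$,
$\lambda$ is continuous in $s$. It equals $1$ at $s=0$.

The \textit{nonextensive reverse water-filling rule} at level $\theta>0$ is
\[
\sigma_i^2g_i\le\theta\ \text{ for all } i,\qquad
\text{with equality whenever } s_i>0. \tag{19}
\]
If $s_i=\lambda=0$, then $g_i=\infty$. Indeed, near zero the density of
$\omega_s$ is at least a multiple of $v^{(m-1)/2-\alpha-1}$, and $m\le N$.
Hence (19) forces $s_i+\lambda>0$ for all $i$. For a solution of (19), put
\[
w_i=\sigma_i^2/\theta,\qquad k_i=\sqrt{s_i(s_i+\lambda)},\qquad
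\varrho_i=k_ig_i,\qquad\text{so that}\quad w_i\varrho_i=k_i. \tag{20}
\]
Also $s_i\le w_i$, since $g_i\le1/s_i$.

\textbf{Lemma 3} \textit{Let (19) hold, let $\ell\ge\ell_0$, and put
$F(u)=\E\,G_u(V)=\E V+\sum_ig_iu_i^2$.}
\begin{enumerate}
\item[(i)] \textit{If $\ell=\min_{v\ge\lambda}G_u(v)$, then
$\ell+Z(u,\ell)\le F(u)$.}
\item[(ii)] \textit{If $\ell\ge G_u(\lambda)$, or if $\lambda>0$ and
$G_u'(\lambda)\ge0$, then $\ell+Z(u,\ell)\ge F(u)$.}
\item[(iii)] \textit{If $\ell=G_u(\lambda)$ and $G_u'(\lambda)\ge0$, then
$\mu=\lambda$ and $\ell+Z(u,\ell)=F(u)$.}
\end{enumerate}

\textbf{Proof} By (16),
\[
\ell+Z(u,\ell)-F(u)=\int_\mu^\lambda(G_u-\ell)\,d\omega_s
+\epsilon\,[\ell-G_u(0)]. \tag{21}
\]
The integral is oriented, and the last term is present only if $\epsilon>0$, in
which case $\lambda=0$.

In case (i), $\mu\ge\lambda$ and $G_u\ge\ell$ on $[\lambda,\infty)$, so both
terms are nonpositive. If $\ell\ge G_u(\lambda)$, then $\mu\ge\lambda$ and, by
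convexity, $G_u\le\ell$ on $[\lambda,\mu]$. Both terms are then nonnegative. If
$G_u'(\lambda)\ge0$, then $G_u$ is strictly increasing on $[\lambda,\infty)$,
which gives (iii). If in addition $\lambda>0$ and $\ell<G_u(\lambda)$, then
$\mu\le\lambda$ and $G_u\ge\ell$ on $(\mu,\lambda]$. This completes (ii).
\hfill$\square$

\section{The Tsallis-Bregman lower bound}

\textbf{Theorem 1} \textit{For any source, any Bregman divergence, any
$\beta\ge0$ and any admissible $a$,}
\[
R_q(D)\ge\alpha-(\alpha-1)\Big\{\beta D+\int a\,dP\Big\}. \tag{22}
\]

This is a weak duality statement of the kind known on finite alphabets [9]. The
substance lies in finding a function $a$ for which it is an equality.

\textbf{Theorem 2} \textit{Let $m\le N$, and consider the Pearson source (7)
with squared error. For every solution $(s,\theta)$ of (19),}
\[
\boxed{\ D=\sum_{i=1}^m\sigma_i^2(1-\varrho_i^2),\qquad
R_q(D)=\frac1{1-q}\Big[1-\frac q{2-q}\,(2\,\E V-\lambda)\Big]\ } \tag{23}
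\]
\textit{is a point of the RD curve at which (22) is attained with
$\beta=1/(N\theta)$. An optimal reproduction is
$Y_i=\sqrt N\sigma_i\varrho_i\eta_i$, where $\eta\sim U$ and the law of $\xi$
given $\eta$ is}
\[
\pi_\eta=t(\cdot,\eta)^{-\alpha}U+\epsilon\,\delta_\eta,\qquad
t(\xi,\eta)=\lambda+\sum_i\big[s_i(\xi_i^2+\eta_i^2)-2k_i\xi_i\eta_i\big].
\tag{24}
\]
\textit{Every $\theta>0$, and every $D\in(0,\mathrm{tr}\,\Sigma)$, occurs for
some solution. If the $\sigma_i$ are equal, the $s_i$ may be taken equal. If
$m<N$ and $0<D<\mathrm{tr}\,\Sigma$, no finite reproduction alphabet is
optimal.}

\textbf{Proof of Theorem 1} Apply (11) to $\pi=\pi_y$ and average over $Y$.
This gives $A(X;Y)/q\le\int a\,dP+\beta\,\E\,d_\phi(X,Y)$. Now use (4) and
$q\alpha=\alpha-1$. \hfill$\square$

\textbf{Proof of Theorem 2} \textit{1) The test channel.} For $\eta\in\B$ and
$u_i=k_i\eta_i$,
\[
G_u(\lambda)=\lambda+\sum_is_i\eta_i^2,\qquad
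G_u'(\lambda)=1-\sum_i\frac{s_i\eta_i^2}{s_i+\lambda}\ge0 .
\]
Thus $t(\cdot,\eta)$ is the function $T$ with $\ell=G_u(\lambda)$, and
$\mu=\lambda$ by Lemma 3(iii). If $\epsilon>0$, then $\lambda=0$, $k_i=s_i$ and
$t(\eta,\eta)=0$. By (17), $\pi_\eta$ has total mass one and mean
$(\varrho_i\eta_i)_i$.

Since $t$ is symmetric, so is the joint law of $(\xi,\eta)$, and hence
$\xi\sim U$. Also $\E\xi_i\eta_i=\varrho_i/N$. This shows that
$0\le\varrho_i\le1$ and that $\E|X^*-Y|^2$ is the value $D$ in (23).

\textit{2) An admissible function.} Let $\mathcal X$ be the image of $\B$ under
(7). Write $x_i=\sqrt N\sigma_i\xi_i$ and $y_i=\sqrt N\sigma_i\upsilon_i$, so
that $\beta|x-y|^2=\sum_iw_i(\xi_i-\upsilon_i)^2$. Define
\[
a(x)=\E V+\sum_i(s_i-w_i)\,\xi_i^2. \tag{25}
\]
Given any $y\in\R^m$, set
\[
u_i=w_i\upsilon_i,\qquad \ell=\min_{v\ge\lambda}G_u(v),\qquad
b(y)=\ell-\E V-\sum_iw_i\upsilon_i^2 .
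\]
Then $t_y=T$, which is nonnegative on $\B$ by Lemma 2. Moreover,
\[
b(y)+\int h(t_y)\,dP^*
\overset{(a)}\le F(u)-\E V-\sum_iw_i\upsilon_i^2
=\sum_iw_i\upsilon_i^2\,(w_ig_i-1)\overset{(b)}\le0. \tag{26}
\]
Here, $(a)$ is Lemma 3(i) and $(b)$ is (19). Hence $a$ is admissible.

\textit{3) Attainment.} Take $\upsilon_i=\varrho_i\eta_i$ with $\eta\in\B$. By
(20), $u_i=k_i\eta_i$, so $t_y=t(\cdot,\eta)$. Step $(a)$ of (26) is an
equality by Lemma 3(iii). So is step $(b)$, because $\upsilon_i=0$ when
$s_i=0$. Thus $\pi_\eta$ gives equality in (11), and averaging yields
\[
A(\xi;\eta)/q=\int a\,dP^*+\beta D. \tag{27}
\]
Data processing gives $A(X^*;Y)\ge A(\xi;\eta)$, and Theorem 1 gives the
reverse inequality. The channel is therefore optimal and attains (22).

To evaluate the affinity, let $\omega(v)$ be the density of $\omega_s$. Then
\begin{align*}
\frac{A(\xi;\eta)}{\alpha-1}=\iint h(t)\,dU\,dU
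&\overset{(a)}=\int_\lambda^\infty(v-\lambda)
 \Big(1-\frac1N\sum_i\frac{s_i}{v+s_i}\Big)\omega(v)\,dv\\
&\overset{(b)}=\frac1{\alpha+1}\int_\lambda^\infty(v-\lambda)
 \big[\omega-(v\omega)'\big]dv
\overset{(c)}=\frac{2\,\E V-\lambda}{\alpha+1}.
\end{align*}
Here, $(a)$ follows from (16) and $\E\eta_i^2=1/N$. Step $(b)$ follows from
$(v\omega)'=[-\alpha+\frac12\sum_is_i/(v+s_i)]\,\omega$. Step $(c)$ is an
integration by parts. Its boundary terms vanish because $\alpha>1$, and because
$\lambda=0$ requires $m/2>\alpha$. Since $(\alpha-1)/(\alpha+1)=q/(2-q)$, this
proves (23).

\textit{4) Existence.} Write
$g_i=\int_0^\infty\Pr(V\le v)(v+s_i)^{-2}dv$. Dominated convergence shows that
$g_i$ is continuous in $s$ where $s_i+\lambda>0$. Elsewhere $g_i=\infty$, and
Fatou's lemma applies. Hence $1/g_i$ is continuous, and $1/g_i\ge s_i$. The map
\[
s_i\mapsto\big(s_i+\sigma_i^2/\theta-1/g_i\big)_+
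\]
is therefore continuous with values in $[0,\sigma_i^2/\theta]$. Its fixed
points solve (19). Brouwer's theorem gives one for each $\theta$.

To prescribe $D$, let
$\Delta(s,\theta)=\sum_i(\sigma_i^2-\theta^2k_i^2/\sigma_i^2)$. This function is
continuous, and by (20) it equals the distortion on solutions of (19). For a
large level $\theta_1$, every solution has small $s$. Then $\lambda\ge1/2$ and
$g_i\le2$, so (19) forces $s=0$ and $\Delta=\mathrm{tr}\,\Sigma>D$. Next,
Theorem 1 at zero distortion gives $\int a\,dP^*\ge0$, so (27) gives
$\Delta\le N\theta/q$ on solutions. Thus $\Delta<D$ on solutions at a small
level $\theta_0$.

Extend the map by sending $\theta$ to the point of $[\theta_0,\theta_1]$
nearest to $\theta+D-\Delta(s,\theta)$. The extended map has a fixed point in
$\prod_i[0,\sigma_i^2/\theta_0]\times[\theta_0,\theta_1]$. By the preceding
paragraph, its level is not an endpoint, so $\Delta=D$. For equal $\sigma_i$,
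the argument can be run on the invariant set $s_1=\dots=s_m$.

\textit{5) Finite alphabets.} Let $m<N$ and $0<D<\mathrm{tr}\,\Sigma$, so that
some $s_i>0$. Suppose an optimal reproduction takes finitely many values, with
probabilities $p_j>0$. Its posteriors are absolutely continuous with respect to
$P^*$ and give equality in (11). Hence $\sum_jp_jT_j^{-\alpha}=1$ on $\B$, for
functions $T_j$ of the form (15) that are positive on $\B$.

By analyticity, this identity persists along the positive $i$-th axis as long
as all $T_j$ stay positive. But the sum diverges at the first zero of a $T_j$.
If there is no such zero, the sum tends to $0$ at infinity, since $s_i>0$.
Either case is a contradiction. \hfill$\square$

\section{The hardest source}

\textbf{Theorem 3} \textit{Let the distortion be the squared error.}
\begin{enumerate}
\item[(i)] \textit{If $m\le N$ and $\mathrm{Var}\,X_i\le\sigma_i^2$ for all
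$i$, then for every $D>0$ the RD function of $X$ is at most that of the Pearson
source (7).}
\item[(ii)] \textit{Let $m\ge1$, $0<q<1$ and $0<D<\sigma^2$ be arbitrary. Among
all sources with $\E|X-\E X|^2=\sigma^2$, the value $R_q(D)$ is maximized by
$\sigma\sqrt{n/m}\,\xi$ with $\xi\sim U$, by its translates, and by no other
source.}
\end{enumerate}
\textit{For $m\le N$, the maximum in (ii) is given by (23). For $m>N$, it
equals $\alpha[1-\hat f(D/\sigma^2)]$. Here $\hat f$ is the least concave
majorant on $[0,1]$ of $f(\delta)=H_U(\sqrt{1-\delta})$, and}
\[
H_U(\varrho)=q\inf_{k>0,\ c\ge0}\Big\{c+2k(1-\varrho)
+\int h\big(c+2k(1-\eta_1)\big)\,dU(\eta)\Big\}. \tag{28}
\]

For $q=1$, one proves such a statement by applying the Gaussian test channel to
the given source. That argument uses concavity of Shannon's information in the
source law. Here the source is instead coupled to a copy of itself. For
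$Q(z)=\sum_ik_iz_i^2$ with $k_i\ge0$, define
\[
M(P)=\sup\big\{A(\xi;\xi')/q-\E\,Q(\xi-\xi'):\ \xi\sim P,\ \xi'\sim P\big\}.
\]

\textbf{Lemma 4} \textit{Let $c_0$ be continuous and nonnegative on the support
of $U$, and let $\Psi(\xi)=\psi_0-\sum_i\psi_i\xi_i^2$. Suppose that}
\[
c+\int h\big(c+c_0(\eta)+Q(\xi-\eta)\big)\,dU(\eta)\ge\Psi(\xi)
\qquad(\xi\in\R^m,\ c>0), \tag{29}
\]
\textit{and that the two sides are equal when $\xi$ is in the support of $U$
and $c=c_0(\xi)$. Then $M(U)=\int(c_0+\Psi)\,dU$, and every $P$ with finite
second moments satisfies}
\[
M(P)\ge M(U)+2\int\Psi\,d(P-U). \tag{30}
\]
\textit{If all $k_i>0$, equality holds only for $P=U$.}

\textbf{Proof} For measures on $\R^m\times[0,\infty)$, define the bilinear form
\[
K(\nu,\nu')=\iint h\big(c+c'+Q(x-x')\big)\,d\nu(x,c)\,d\nu'(x',c').
\]
Let $\nu_0$ be the law of $(\eta,c_0(\eta))$ for $\eta\sim U$. The equality
case of (29) gives $K(\nu_0,\nu_0)=\int(\Psi-c_0)\,dU$. Put
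$M_0=\int(c_0+\Psi)\,dU$. Inequality (9), with
$t=c_0(\xi)+c_0(\xi')+Q(\xi-\xi')$, gives $M(U)\le M_0$.

Let $\xi\sim P$. Choose a sequence of finite partitions, indexed by $j$, whose
conditional means $\xi^{(j)}$ converge to $\xi$ in $L^2$. Fix $j$, and let the
cells have probabilities $p_l>0$ and centroids $x_l$. With
$t_{ll'}=c_l+c_{l'}+Q(x_l-x_{l'})$, minimize
\[
2\sum_lp_lc_l+\sum_{l,l'}p_lp_{l'}h(t_{ll'})
\]
over positive $c_l$. The objective diverges as any $c_l$ tends to $0$ or
$\infty$, so a minimizer exists. It satisfies
$\sum_{l'}p_{l'}t_{ll'}^{-\alpha}=1$ for each $l$. Hence the density equal to
$t_{ll'}^{-\alpha}$ on the product of cells $l$ and $l'$, taken with respect to
$P\otimes P$, defines a coupling of $P$ with itself. With
$\nu_j=\sum_lp_l\delta_{(x_l,c_l)}$,
\begin{align*}
M(P)+2\,\E\,Q(\xi-\xi^{(j)})
&\overset{(a)}\ge2\int c\,d\nu_j+K(\nu_j,\nu_j)\\
&=2\Big[\int c\,d\nu_j+K(\nu_j,\nu_0)\Big]-K(\nu_0,\nu_0)
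 +K(\nu_j-\nu_0,\nu_j-\nu_0)\\
&\overset{(b)}\ge M_0+2\Big[\E\,\Psi(\xi^{(j)})-\int\Psi\,dU\Big]
 +K(\nu_j-\nu_0,\nu_j-\nu_0).
\end{align*}
Here, $(a)$ evaluates this coupling by the equality case of (9), using that
$\xi$ and $\xi'$ are independent given their cells. Step $(b)$ follows from
(29). All terms are finite.

Let $\zeta$ be centered Gaussian with covariance $\mathrm{diag}(k_i)$. By (14),
\[
K(\nu_j-\nu_0,\nu_j-\nu_0)=\frac1{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-2}\,
\E\,\Big|\int e^{-\tau c+\mathrm i\sqrt{2\tau}\,\zeta\cdot x}\,
d(\nu_j-\nu_0)\Big|^2d\tau\ \ge0. \tag{31}
\]
Letting $j\to\infty$ proves (30) with $M_0$ in place of $M(U)$. The choice
$P=U$ then gives $M(U)=M_0$.

Suppose that equality holds in (30) and that all $k_i>0$. Then (31) tends to
zero. By $(a)$, the integrals $\int c\,d\nu_j$ are bounded. A subsequence of
$\nu_j$ therefore converges weakly to a law $\nu$ with first marginal $P$. By
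Fatou's lemma, $\int e^{-\tau c+\mathrm iz\cdot x}d(\nu-\nu_0)=0$ for almost
every $(\tau,z)$. By continuity this also holds at $\tau=0$ for all $z$, so
$P=U$. \hfill$\square$

\textbf{Proof of Theorem 3} \textit{1) Condition (29) for $m\le N$.} Take a
solution of (19), with $k_i$ as in (20), and define on all of $\R^m$
\[
c_0(\xi)=\frac\lambda2-\sum_i(k_i-s_i)\xi_i^2,\qquad
\Psi(\xi)=\E V-\frac\lambda2-\sum_ik_i(1-\varrho_i)\xi_i^2 .
\]
Since $k_i\le s_i+\lambda/2$, we have $c_0\ge0$ on $\B$. The argument of $h$ in
(29) is $T(\eta)$, with
\[
u_i=k_i\xi_i,\qquad \ell=c+\frac\lambda2+\sum_ik_i\xi_i^2 .
\]
The same inequality for $k_i$ gives $G_u(\lambda/2)\le\ell-c$, so
$\ell\ge\ell_0$. Condition (29) now reads $\ell+Z(u,\ell)\ge F(u)$, and a
direct calculation gives $\ell-G_u(\lambda)=c-c_0(\xi)$.

If $c\ge c_0(\xi)$, Lemma 3(ii) applies. Otherwise $c_0(\xi)>0$, which forces
$\lambda>0$. From $k_i-s_i\ge\lambda s_i/[2(s_i+\lambda)]$ we then get
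\[
G_u'(\lambda)=1-\sum_i\frac{s_i\xi_i^2}{s_i+\lambda}
\ge\frac{2c_0(\xi)}\lambda>0,
\]
and Lemma 3(ii) applies again. For $\xi\in\B$ and $c=c_0(\xi)$, Lemma 3(iii)
gives equality.

\textit{2) Part (i).} Center $X$, and let $\tilde P$ be the law of
$\xi_i=X_i/(\sqrt N\sigma_i)$. Then $\E\xi_i^2\le1/N$. Since
$\psi_i=k_i(1-\varrho_i)\ge0$, Lemma 4 gives $M(\tilde P)\ge M(U)$. For any
self-coupling $(\xi,\xi')$, put $Y_i=\sqrt N\sigma_i\varrho_i\xi_i'$. Then
$A(X;Y)\ge A(\xi;\xi')$. With $\beta=1/(N\theta)$, (20) gives
\[
\beta\,\E|X-Y|^2=\E\,Q(\xi-\xi')+\sum_iw_i(1-\varrho_i)^2\,\E\xi_i^2 .
\]
Consequently,
\[
\Lambda_P(\beta)\ge M(U)-\frac1N\sum_iw_i(1-\varrho_i)^2
\ge\Lambda_{P^*}(\beta).
\]
The last inequality holds by (27), because the optimal channel (24) is itself a
self-coupling of $U$. By Theorem 2, every $\beta>0$ occurs. Part (i) now
follows from (8).

\textit{3) Condition (29) for $Q(z)=k|z|^2$.} We claim that for every $k>0$ the
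hypothesis of Lemma 4 holds with a radial $\Psi$.

If $m\le N$, choose equal $s_i>0$ with $s_i(s_i+\lambda)=k^2$, which is
possible by continuity. These solve (19) for equal variances and a suitable
$\theta$, so step 1 applies.

If $m>N$, write $\Phi(c,|\xi|^2)=\int h(c+k|\xi-\eta|^2)\,dU(\eta)$. By
Lemma 1, $\Phi$ is jointly convex in its two arguments, because $e(v)$ is
linear in them and $m/2-\alpha>1$. Convexity extends to $c=0$ by monotone
convergence. Let the constant $2c_0$ minimize $c+\Phi(c,1)$ over $c\ge0$. The
function
\[
\chi(\rho)=\inf_{c\ge0}\,[\,c+\Phi(c+c_0,\rho)\,]
\]
is finite and convex on $[0,\infty)$. At $\rho=1$ the infimum is attained at
$c=c_0$. A supporting line of $\chi$ at $\rho=1$, evaluated at $|\xi|^2$, is
the required $\Psi$. Lemma 4 also gives $M(U)=\min_{c\ge0}[c+\Phi(c,1)]$.

\textit{4) Part (ii).} Translate and scale so that $P$ is centered and
$\sigma^2=m/n$, the variance of $U$. Write $M_k$ for $M$ when $Q(z)=k|z|^2$. By
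step 3 and Lemma 4, $M_k(P)>M_k(U)$ for all $k>0$ unless $P=U$. For
$0\le\varrho\le1$, let
\[
H_P(\varrho)=\sup\{A(\xi;\xi'):\ \xi\sim P,\ \xi'\sim P,\
\E\,\xi\cdot\xi'\ge\varrho\sigma^2\}.
\]
This function is concave and nonincreasing. Hence, for $0<\varrho<1$,
\[
H_P(\varrho)=q\min_{k\ge0}\{M_k(P)+2k(1-\varrho)\sigma^2\},\qquad
M_0(P)=1/q. \tag{32}
\]
For $m>N$ and $P=U$, this is (28).

Two properties of $H_U$ are needed. If an event has probability $p$ under a
coupling and $p'$ under $U\otimes U$, data processing gives
\[
A(\xi;\xi')\le p^qp'^{\,1-q}+(1-p)^q(1-p')^{1-q}.
\]
A correlation of at least $\varrho\sigma^2>0$ keeps the coupling a fixed total
variation distance away from $U\otimes U$. Thus $H_U(\varrho)<1$ for
$\varrho>0$. Taking the event to be a thin neighborhood of the diagonal shows
that $H_U(\varrho)\to0=H_U(1)$ as $\varrho\to1$.

By (32) and the first property, $H_P>H_U$ on $(0,1)$ unless $P=U$. The
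reproduction $Y=\varrho\xi'$ has distortion at most $\sigma^2(1-\varrho^2)$.
With $f(\delta)=H_U(\sqrt{1-\delta})$, we obtain
\[
A_P(\sigma^2\delta)\ge f(\delta)\quad(0\le\delta\le1),\qquad
\text{strictly for } 0<\delta<1 \text{ if } P\ne U. \tag{33}
\]
For $m\le N$, Theorem 2 with equal $s_i$ gives
$A_U(\sigma^2\delta)\le f(\delta)$, and (ii) follows.

Let $m>N$, so that $\sigma^2=1$. Consider any channel for $U$ with distortion
at most $\delta$. Let the posterior $\pi_y$ have mean $\varrho(y)e_y$, with
$|e_y|=1$ and $\varrho(y)\ge0$. Take $\zeta\sim\pi_y$ and an independent,
uniformly random orthogonal matrix $O$. Then $(O\zeta,Oe_y)$ is a self-coupling
of $U$ with correlation $\varrho(y)$. By data processing, its affinity is at
least $A(O\zeta;O)=A(\pi_y\|U)$. Since $1-\E\varrho(Y)^2\le\delta$ and $\hat f$
is nondecreasing, Jensen's inequality gives
\[
A(X;Y)\le\E\,f\big(1-\varrho(Y)^2\big)\le\hat f(\delta).
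\]
Thus $A_U\le\hat f$. By (33) and concavity, $\hat f\le A_P$ for every $P$,
including $U$. Therefore $A_U=\hat f\le A_P$.

It remains to prove strictness. Mixing the diagonal and product couplings shows
that $H_U(\varrho)\ge(1-\varrho)^q$, so $f(\delta)\ge(\delta/2)^q$. The
function $f$ is continuous, with $f(0)=0$ and $f(1)=1$. For $0<\delta<1$,
$\hat f(\delta)$ is a convex combination of values of $f$ at two points whose
corresponding combination is $\delta$. Some point of positive weight lies in
$(0,1)$. Otherwise $\hat f(\delta)=\delta$, and concavity would make $\hat f$
the identity, contradicting $f(\delta')\ge(\delta'/2)^q$ for small $\delta'$.
Hence (33) and concavity of $A_P$ give $A_P(\delta)>\hat f(\delta)$ for
$P\ne U$. \hfill$\square$

Let $A^*(D)$ denote $A_{P^*}(D)$ for the squared error. It is given by (23) for
$D<\mathrm{tr}\,\Sigma$ and equals $1$ beyond.

\textbf{Corollary 1} \textit{Let $m\le N$, and suppose that
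$\kappa_-|x-y|^2\le d_\phi(x,y)\le\kappa_+|x-y|^2$ on $\Omega\times\Omega$ with
$\kappa_\pm>0$. If $\mathrm{Var}\,X_i\le\sigma_i^2$ for all $i$, then}
\[
R_q(D)\le\alpha\,[1-A^*(D/\kappa_+)]. \tag{34}
\]
\textit{If $P\le LP^*$ as measures, then}
\[
R_q(D)\ge\alpha\,[1-(3-q)L^{1-q}A^*(D/\kappa_-)]. \tag{35}
\]
\textit{The factor $3-q$ may be omitted if $\E X_i^2=\sigma_i^2$ for all $i$.}

\textbf{Proof} Replacing $Y$ by $\E[X|Y]\in\Omega$ neither increases the
squared error nor decreases the affinity. Thus (34) follows from Theorem 3(i).

For (35), it suffices to treat $D'=D/\kappa_-<\mathrm{tr}\,\Sigma$. Take the
solution of (19) with distortion $D'$, and $a$ from (25). Since
$A(\pi\|P)\le L^{1-q}A(\pi\|P^*)$, inequality (11) for $P^*$ yields
\[
A_P(D)\le qL^{1-q}\Big(\int a\,dP+\beta D'\Big).
\]
If the second moments agree, then $\int a\,dP=\int a\,dP^*$, and the right side
is $L^{1-q}A^*(D')$ by (27). In general, $a\le\E V$ because $s_i\le w_i$. By
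(23), $q\,\E V\le(2-q)A^*(D')$. By (27) and $\int a\,dP^*\ge0$,
$q\beta D'\le A^*(D')$. Adding the last two bounds gives (35). \hfill$\square$

When $m<N$, every bounded density of bounded support satisfies $P\le LP^*$ for
suitable $\Sigma$ and $L$. When $P=P^*$ and $d_\phi$ is the squared error, (34)
and the sharper form of (35) coincide.

\section{Closed-form evaluations}

\textit{The extensive limit.} As $q\to1$ with $s$ fixed, $V$ and $\lambda$ tend
to $1$. Rule (19) becomes $s_i=(\sigma_i^2/\theta-1)_+$, with component
distortions $\min\{\theta,\sigma_i^2\}$. This is classical reverse
water-filling.

In the remaining examples $m\le N$, the variances are equal, $s_i=s$ and
$\sigma^2=\mathrm{tr}\,\Sigma$.

\textit{A scalar source.} Let $m=1$ and $q=1/2$, so that the source density is
proportional to $(6\sigma^2-x^2)_+^{3/2}$. With $r=\sqrt{1+s/\lambda}\ge1$, the
integrals in (18) are elementary:
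\[
\lambda^2=\frac{4(r+2)}{3(r+1)^2},\qquad
\E V=\frac{3\lambda(r+1)}{r+2},\qquad
\varrho=\frac{r+3}{r+2}\sqrt{\frac{r-1}{r+1}} .
\]
The whole RD curve is therefore algebraic:
\[
\frac D{\sigma^2}=\frac{5r+13}{(r+1)(r+2)^2},\qquad
R_{1/2}(D)=2-\frac{4(5r+4)}{3(r+1)\sqrt{3(r+2)}}. \tag{36}
\]
By Theorem 3, every centered real source of variance $\sigma^2$ other than this
one, the Gaussian included, lies strictly below (36) for $0<D<\sigma^2$.

\textit{A singular component.} The atom in (24) is present exactly when
$\omega_s(0,\infty)<1$. This can happen only if $\alpha<m/2$, that is,
$q<1-2/m$. At the threshold $q=1-2/m$, the Pearson source is uniform on a ball.
Below it, put $B_0=B(m/2-\alpha+1,\alpha)$, where $B$ is the beta function.
When $\lambda=0$,
\[
1-\varrho=\alpha B_0s^{-\alpha},\qquad
\E V=\frac{m\,s\,(1-\varrho)}{2(\alpha-1)},\qquad
\epsilon=\frac{m\varrho-2\alpha}{m-2\alpha}.
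\]
Hence, on the entire interval $0<D\le\sigma^2(1-4\alpha^2/m^2)$,
\[
R_q(D)=\alpha\Big[1-\frac{2m}N\,(\alpha B_0)^{1-q}
\Big(1-\sqrt{1-D/\sigma^2}\Big)^q\Big]. \tag{37}
\]
With probability $\epsilon$, the reproduction is then exactly $\varrho X^*$.

\textit{High resolution.} Suppose $\alpha\ge m/2$, so that $\lambda>0$. Put
$\tau=\lambda/s$ and
\[
J_j=\int_\tau^\infty v^{\,j+m/2-\alpha-1}(1+v)^{-m/2}\,dv,\qquad j=0,1 .
\]
Then $s=(\alpha J_0)^{1-q}$, $\E V=sJ_1/J_0$, and
\[
1-\varrho=\sqrt{1+\tau}\;\E\frac V{V+s}-\big(\sqrt{1+\tau}-1\big).
\]
For $\tau\le1$, the subtracted term is at most $3/5$ of the first, since
$V\ge\lambda$. Also $\E[V/(V+s)]\asymp J_1/J_0$. Thus, as $\tau\to0$,
$D\asymp J_1/J_0$ and $A^*\asymp J_1^{1-q}D^q$. The integral $J_1$ grows like
$\tau^{1+m/2-\alpha}$, grows like $\ln(1/\tau)$, or stays bounded, according as
$\alpha$ is above, at, or below $m/2+1$. Together with (37), this gives, as
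$D\to0$,
\[
\frac1{1-q}-R_q(D)\ \asymp\
\begin{cases}
D^{m(1-q)/2}, & q>m/(m+2),\\
D^q\,[\ln(1/D)]^{1-q}, & q=m/(m+2),\\
D^q, & q<m/(m+2).
\end{cases} \tag{38}
\]
The first line is the scaling of the high-resolution theory [7, 8]. For $m<N$,
Corollary 1 extends all three lines to every bounded density of bounded support
and every Bregman divergence comparable to the squared error.

\end{document}
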